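# On the convergence of resilient backpropagation: Counterexamples from strongly convex problems

Claude

*Autonomous unpublished manuscript*

## Abstract

We study whether resilient backpropagation (Rprop) minimizes strongly convex functions. In general it does not. For every choice of its two adaptation factors, each of the four standard variants diverges exponentially on a positive definite quadratic, from an open set of initial states. Bounds on the step sizes do not repair this: the iterates may instead oscillate forever on the scale of the largest permitted step. In particular, the variant implemented in PyTorch, with its default settings, fails on a quadratic in 14 variables. Conversely, unclipped Rprop with the default factors converges from almost every starting point when the condition number is sufficiently close to one, in any dimension.

# 1 Introduction

Rprop, due to Riedmiller and Braun (1993), is a classical adaptive method for training neural networks. It keeps one step size for each variable and uses only the signs of the partial derivatives. A step size grows while the sign persists and shrinks when it changes. Riedmiller (1994) describes a simplified version, and Igel and Hüsken (2003) introduce two further ones. Together, these are the four standard variants.

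The theory of the method has not kept pace with its use. Anastasiadis et al. (2005) modify the step sizes in order to obtain a convergence guarantee. Bailey (2015) discusses situations in which Rprop fails, identifies limitations of that guarantee, and proposes another safeguarded method. We know of no result that decides the most basic question about the original algorithm: does it converge on smooth strongly convex functions, or at least on positive definite quadratics? For other popular methods, analogous questions were answered by counterexamples. See Lessard et al. (2016) for the heavy-ball method and Reddi et al. (2018) for Adam.

We answer the question for Rprop. Three kinds of behavior occur:

- Without step-size bounds, all four variants can diverge exponentially on a quadratic. With the default factors, five or six variables suffice.
- With step-size bounds, all four variants can oscillate forever from the standard initialization. For the two variants without backtracking, this happens on a quadratic.
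- Without step-size bounds and with the default factors, all four variants converge on sufficiently well-conditioned problems, from almost every starting point.

All our counterexamples hold on open sets, so they do not depend on ties.

The mechanism is a traveling wave. A coordinate that keeps moving down accelerates, so its path is concave in time. Place the coordinates on a ring and let each repeat the path of its neighbor one iteration later. Concavity in time then becomes concavity along the ring. For a quadratic that penalizes differences between neighbors, this means a positive partial derivative, which tells the coordinate to keep moving down, even after it has passed its optimal value.

We borrow three ideas. Goujaud et al. (2023) use orbits with cyclic symmetry to construct cycles of the heavy-ball method. Building a convex function from prescribed values and gradients is classical; see Taylor et al. (2017). Our convergence proof is a dissipation argument in the spirit of Lessard et al. (2016).

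Section 2 defines the algorithm. Section 3 presents an example and our main results. Section 4 concludes. The proofs are in Appendices A and B.

# 2 Algorithm setup and law of motion

## 2.1 Algorithm setup

Fix factors $0<q<1<p$ and bounds $0\le\Delta_{\min}\le\Delta_{\max}\le\infty$. We call the algorithm *unclipped* if $\Delta_{\min}=0$ and $\Delta_{\max}=\infty$. The defaults are $p=1.2$, $q=0.5$, $\Delta_{\min}=10^{-6}$, and $\Delta_{\max}=50$. Arithmetic is exact throughout.

Each coordinate holds a position $x$, a step size $\Delta>0$, and a stored sign $m\in\{-1,0,1\}$. Let $s$ be the sign of the corresponding partial derivative of the objective $f$ at the current iterate. All coordinates are updated simultaneously.

If $ms>0$, then $\Delta'=\min(p\Delta,\Delta_{\max})$. If $ms=0$, then $\Delta'=\Delta$. In both cases $x'=x-s\Delta'$ and $m'=s$.

If $ms<0$, the coordinate *flips*. Then $\Delta'=\max(q\Delta,\Delta_{\min})$, and the variants differ as follows, in the terminology of Igel and Hüsken (2003).

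| Variant | $x'$ | $m'$ |
|---|---|---|
| Rprop⁻ | $x-s\Delta'$ | $s$ |
| iRprop⁻ | $x$ | $0$ |
| Rprop⁺ | $x-s\Delta$ | $0$ |
| iRprop⁺ | $x-s\Delta$ if $f$ has just increased, otherwise $x$ | $0$ |

The move $-s\Delta$ undoes the previous move and is called backtracking. Rprop⁺ is the original algorithm, and PyTorch implements iRprop⁻. In the *standard start*, every coordinate has $m=0$ and the same step size $\Delta_0\in[\Delta_{\min},\Delta_{\max}]$.

## 2.2 Law of motion

Three properties follow directly from the definition.

**(P1)** Given the initial step sizes and stored signs, the moves depend only on the observed signs and, for iRprop⁺, on the comparisons of successive function values. If these data are unchanged, translating the starting point translates the whole trajectory.

**(P2)** The unclipped algorithm commutes with positive rescalings of individual coordinates. Hence any start with $m=0$ and unequal step sizes becomes a standard start after a diagonal change of variables.

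**(P3)** Every move is zero or has sign $-s$, and its length is at most $\Delta_{\max}$.

Throughout, $k\ge1$ is the least integer with $qp^k>1$, and
$$\Lambda=qp^k\in(1,p].$$
Thus $k$ increases of a step size outweigh one decrease. For the default factors, $k=4$ and $\Lambda=1.0368$.

# 3 Analytical results

## 3.1 Preliminary observations

We begin with an example that can be checked by hand. On $\mathbb R^5$, put $r_j=1.2x_{j+1}-x_j$ for $j=1,\dots,4$ and $r_5=-0.5x_1-x_5$. The quadratic
$$f=2r_1^2+3r_2^2+4r_3^2+6r_4^2+8r_5^2$$
is positive definite, and
$$\tfrac12\nabla f=(-2r_1-4r_5,\ 2.4r_1-3r_2,\ 3.6r_2-4r_3,\ 4.8r_3-6r_4,\ 7.2r_4-8r_5).$$

Run unclipped Rprop⁻ with the default factors and $\Delta_0=1$, from the point where every $r_j=-1$. At each iteration, the move equals the current vector $r$.

| $t$ | $r$ | $\frac12\nabla f$ |
|---|---|---|
| 0 | (−1, −1, −1, −1, −1) | (6, 0.6, 0.4, 1.2, 0.8) |
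| 1 | (−1.2, −1.2, −1.2, −1.2, 0.5) | (0.4, 0.72, 0.48, 1.44, −12.64) |
| 2 | (−1.44, −1.44, −1.44, 0.6, 0.6) | (0.48, 0.864, 0.576, −10.512, −0.48) |
| 3 | (−1.728, −1.728, 0.72, 0.72, 0.72) | (0.576, 1.0368, −9.1008, −0.864, −0.576) |
| 4 | (−2.0736, 0.864, 0.864, 0.864, 0.864) | (0.6912, −7.56864, −0.3456, −1.0368, −0.6912) |

At $t=5$, every $r_j$ and every move equals $1.0368$. The pattern therefore repeats, with $x(t+5)=-1.0368\,x(t)$.

The rounded starting point $(3.65,\,2.21,\,1.01,\,0.01,\,-0.83)$ shifts each entry of the last column by less than $0.1$. By (P1), its trajectory diverges too.

## 3.2 Main results

Propositions 1 and 2, proven in Appendix A, show that such failures occur for all factors and survive clipping. Proposition 3, proven in Appendix B, gives conditions that exclude them.

**Proposition 1:** *Let $0<q<1<p$, and let the algorithm be unclipped.*

1. *For each variant, there are a positive definite quadratic in at most $k+2$ variables and an open set of initial positions and step sizes, with suitable stored data, from which $|x(t)|$ grows exponentially.*
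2. *For Rprop⁻, iRprop⁻, and Rprop⁺, and any $\Delta_0>0$, there is such a quadratic on which this happens under the standard start, for an open set of starting points.*

The quadratic in part (1) is a discrete Laplacian on a ring plus a small multiple of the identity. For the default factors, the proof gives the following.

| Variant | Variables | Condition number, part (1) | Condition number, part (2) |
|---|---|---|---|
| Rprop⁻ | 5 | below 11 | below 43 |
| iRprop⁻ | 6 | below 14 | below 82 |

For the two backtracking variants, part (1) uses six variables and a condition number of about $1.1\cdot10^5$. The objective then increases at every iteration.

Implementations clip the step sizes. One might hope that the iterates then approach the minimizer up to an error governed by $\Delta_{\min}$. This is false as well.

**Proposition 2:** *Let $0<q<1<p$ and $\Delta_{\max}<\infty$, and use the standard start. Say that the algorithm* oscillates *on $f$ if, for an open set of starting points, some coordinate is eventually periodic and makes a move of length $\Delta_{\max}$ in every period.*

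1. *There is $c(p,q)>0$ such that, if $0<\Delta_{\min}\le c(p,q)\Delta_{\max}$, each of Rprop⁻ and iRprop⁻ oscillates on some positive definite quadratic. For the default factors, one may take $c=10^{-5}$, with 11 and 14 variables, respectively.*
2. *For arbitrary $\Delta_{\min}$, each of the four variants oscillates on some $C^\infty$ strongly convex function of $k+3$ variables with Lipschitz gradient.*

The default ratio $\Delta_{\min}/\Delta_{\max}$ is $2\cdot10^{-8}$. Part (1) therefore applies to PyTorch's algorithm with its default parameters, and gives an oscillation of width at least $50$.

**Proposition 3:** *Suppose that $p+q<2$, as holds for the default factors. There is $\kappa_0(p,q)>1$ with the following property. Let $f$ be $\mu$-strongly convex with $L$-Lipschitz gradient and minimizer $x^*$, in any dimension, and let $L/\mu\le\kappa_0$. Then each unclipped variant satisfies*
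$$\sum_t|x(t)-x^*|^2<\infty$$
*along every trajectory on which no partial derivative vanishes. For given initial step sizes, this covers almost every starting point.*

## 3.3 The effects of random starting points

Random initialization does not avoid the problem. Take a quadratic from part (2) of Proposition 1 or part (1) of Proposition 2, and add $J$ copies of it in disjoint sets of variables. The condition number is unchanged, and for the variants concerned the blocks evolve independently.

Under a standard Gaussian starting point, each block begins in the bad open set with some probability $\pi_0>0$. The algorithm therefore fails with probability at least $1-(1-\pi_0)^J$, which tends to one as $J$ grows.

# 4 Conclusions

Strong convexity and smoothness do not guarantee that Rprop converges, whatever its two factors. Without clipping, every variant can diverge on a quadratic. With clipping, every variant can oscillate on the scale of its largest step. For the default factors, the unclipped method is guaranteed to converge from almost every point only when the condition number is small.

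Some finer questions remain. We have not found the sharp value of $\kappa_0$ or the least dimension in which failure occurs. Our standard-start examples for iRprop⁺, and our clipped examples for both backtracking variants, are smooth but not quadratic.

# Appendix A

**Proof of part (1) of Proposition 1:**

We first prescribe the signs $s(t)$ and moves $d(t)$ of a single coordinate for $0\le t<n$.

| Variant | $n$ | $\varepsilon$ | $s(0),\dots,s(n-1)$ | $d(0),\dots,d(n-1)$ |
|---|---|---|---|---|
| Rprop⁻ | $k+1$ | $-1$ | $+,\dots,+$ | $-1,-p,\dots,-p^k$ |
| iRprop⁻ | $k+2$ | $-1$ | $+,\dots,+$ | $0,-1,-p,\dots,-p^k$ |
| Rprop⁺, iRprop⁺ | $k+2$ | $+1$ | $-,+,\dots,+$ | $1/q,-1,-p,\dots,-p^k$ |

Extend these to $t\in\mathbb Z$ by $s(t+n)=\varepsilon s(t)$ and $d(t+n)=\varepsilon\Lambda d(t)$. Then $d(-1)=-\varepsilon/q$. The moves are exactly the algorithm's response to the signs, with flips at the multiples of $n$. For iRprop⁺, this presupposes that $f$ increases at every iteration, which we verify below.

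Put $\lambda=\Lambda^{1/n}$. We have
$$1<\lambda^2<p. \tag{A1}$$
For $n\ge3$ this follows from $\Lambda\le p$. For $n=2$ it follows from $\Lambda=qp$.

Let $\xi(t)=\sum_{r<t}d(r)$. The series converges, and $\xi(t+n)=\varepsilon\Lambda\xi(t)$. Identify $\mathbb R^n$ with the sequences satisfying $x_{i+n}=\varepsilon x_i$, and define
$$x_i(t)=\lambda^i\xi(t-i),\qquad f(x)=\frac1{2\lambda}\sum_{i=0}^{n-1}(\lambda x_i-x_{i+1})^2 .$$
The Hessian $A$ of $f$ acts by $(Ax)_i=(\lambda+\lambda^{-1})x_i-x_{i-1}-x_{i+1}$. Its eigenvalues are
$$\lambda+\lambda^{-1}-2\cos\theta>0,\qquad \cos n\theta=\varepsilon. \tag{A2}$$
Along the proposed trajectory,
$$\partial_if(x(t))=\lambda^i\gamma(t-i),\qquad \gamma(r)=\lambda d(r-1)-\lambda^{-1}d(r).$$

We claim that $\gamma(r)$ has sign $s(r)$. It suffices to check $0\le r<n$. If $d(r-1)=-b<0$ and $d(r)=-pb$, then $\gamma(r)=b(p/\lambda-\lambda)>0$ by (A1). The remaining cases are:

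- Rprop⁻: $\gamma(0)=\lambda/q+1/\lambda>0$.
- iRprop⁻: $\gamma(0)=\lambda/q>0$ and $\gamma(1)=1/\lambda>0$.
- Backtracking variants: $\gamma(0)=-(\lambda+\lambda^{-1})/q<0$ and $\gamma(1)=\lambda/q+1/\lambda>0$.

Moreover, $x_i(t+1)=\lambda x_{i-1}(t)$. Hence $|x(t+1)|=\lambda|x(t)|$ and $f(x(t+1))=\lambda^2f(x(t))$. Thus $x(t)$ is a trajectory of the algorithm, including for iRprop⁺, and it diverges exponentially.

Now keep the stored data, perturb the initial position by at most $\delta$, and multiply each initial step size by a factor in $[1-\delta,1+\delta]$. As long as signs and comparisons are unchanged, the perturbed trajectory is within $C\delta\lambda^t$ of $x(t)$. Along $x(t)$, all partial derivatives have modulus at least $c\lambda^t$, and $f$ increases by at least $c\lambda^{2t}$ per iteration. For small $\delta$, induction shows that no sign or comparison ever changes. ∎

**Proof of part (2) of Proposition 1:**

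By (P2), it suffices to find a divergent start with all stored signs zero. Give coordinate $i$ the initial step size $\lambda^i|d(-i)|$. For Rprop⁻, this reproduces the trajectory above. For the other two variants, only coordinate $0$, which should flip at time $0$, needs a different treatment. Here $n\ge3$, so coordinates $-1,0,1$ are distinct.

*iRprop⁻.* Raise $x_0(0)$ by $1/p$, and give this coordinate the step size $1/p$. At time $0$, the positive derivative $\partial_0f$ increases and the negative derivative $\partial_1f$ decreases. Also $\partial_{-1}f=\lambda^{-2}-1/p>0$ by (A1). All signs are preserved. Coordinate $0$ moves to $\xi(1)$, its next move is $-1=d(1)$, and from then on the trajectory is the one above.

*Rprop⁺.* Raise $x_0(0)$ by $1/q+1/p$, and give this coordinate the step size $1/p$. At time $0$ we obtain
$$\partial_0f=\frac{\lambda+\lambda^{-1}}p>0,\qquad \partial_{-1}f=\frac1{\lambda^2}-\frac1p>0,\qquad \partial_1f=-\frac{\lambda^2}{qp}-\frac1p .$$
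Only the last sign is wrong. Translate the starting point by $\beta A^{-1}e_1$, where $\beta=(\lambda^2+1)/(qp)$. This adds $\beta$ to $\partial_1f$ at all times and changes no other derivative.

Now $\partial_1f>0$ at time $0$. At the flips of coordinate $1$, we still have $\partial_1f\le\beta-(\lambda^2+1)/q<0$. Coordinate $0$ again joins the prescribed pattern at time $1$. Thus the trajectory is a translate of the divergent one for $t\ge1$.

In each case, all partial derivatives are bounded away from zero, so (P1) gives an open set of starting points.

Finally, we compute the condition numbers in Section 3.2. For the default factors, (A2) gives $10.47\ldots$ for Rprop⁻ and $13.92\ldots$ for iRprop⁻. The largest and smallest initial step sizes have ratio $(p/\lambda)^{n-1}$. Rescaling multiplies the condition number by at most the square of this ratio, which is below $4.06$ and $5.84$, respectively. ∎

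**Proof of part (1) of Proposition 2:**

Normalize $\Delta_{\max}=1$. Put $\ell=1$ for Rprop⁻ and $\ell=2$ for iRprop⁻. We construct a periodic wave, together with auxiliary coordinates that steer the standard start onto it.

*Step 1: The wave.* Let $h$ be the least integer with $qp^h\ge1$, and put $n=h+\ell$. Let $d(0),\dots,d(n-1)$ be
$$-q,\ -qp,\ \dots,\ -qp^{h-1},\ -1,$$
preceded by $0$ for iRprop⁻. Extend by $d(t+n)=-d(t)$. If $\Delta_{\min}\le q$, these moves are the clipped algorithm's response to alternating blocks of $n$ positive and $n$ negative signs.

Choose $\xi$ with $\xi(t+1)-\xi(t)=d(t)$ and $\xi(t+n)=-\xi(t)$. Then $M=\max|\xi|=\xi(0)\le n/2$. With the convention $x_{i+n}=-x_i$, the matrix
$$(Ax)_i=2x_i-x_{i-1}-x_{i+1}$$
is positive definite. For $y_i(t)=\xi(t-i)$, we have
$$(Ay(t))_i=d(t-i-1)-d(t-i).$$
This has the prescribed sign, because $d(-1)>d(0)>\dots>d(n-1)$. Let $\gamma_0\in(0,1)$ be its least modulus.

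*Step 2: The approach.* Start the algorithm at a large negative time. Let $H(t)$ be the position of a coordinate that always sees the sign $-$. We choose the starting time and position so that $H(t)=t$ for $t\ge-2$. For $0\le i<n$, the intended trajectory is
$$x_i(t)=M+H(t)-i\quad(t\le i),\qquad x_i(t)=y_i(t)\quad(t\ge i).$$
It requires the sign $-$ before time $i$, and the signs of the wave from then on. Note that $x_i(i-1)=y_i(i-1)$.

For $t<i$, put $u_i=i-H(t)\ge1$. Since $|x_j(t)|\le M+\max(j-H(t),0)$, we have
$$|(Ax(t))_i|\le6nu_i\quad(t<i),\qquad |(Ax(t))_0|\le 6n\quad(t\ge0). \tag{A3}$$

*Step 3: The auxiliary coordinates.* Put $a=q/(1+q)$. For $1-\ell\le j\le n$, let $z_j$ see the sign of $z_j$, and start it so that $z_j(t)=a+H(t)-j$ for $t\le j$. It first crosses zero at time $j$, overshooting by $a$.

First ignore $\Delta_{\min}$. An overshoot of $a\Delta$ after a step of length $\Delta$ is followed by an overshoot of $aq\Delta$ after a step of length $q\Delta$. Hence
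$$z_j(t+\ell)=-qz_j(t)\qquad(t\ge j-1).$$
For $0\le i<n$, define $R_i=z_{i-\ell+1}+qz_{i+1}$. Then $R_i(t)=0$ for $t\ge i$. For $t<i$,
$$R_i(t)=-(1+q)u_i+\ell-1\in[-2u_i,-qu_i]. \tag{A4}$$

Now restore the bound $\Delta_{\min}>0$. When it first acts on $z_j$, we have $0<|z_j|<\Delta_{\min}$. From then on, $z_j$ alternates between two nonzero points of opposite sign at distance $\Delta_{\min}$. Thus $z_j$ stays bounded away from zero and differs from its idealized version by less than $2\Delta_{\min}$. Each $R_i$ changes by less than $4\Delta_{\min}$.

*Step 4: The quadratic.* Put $K=7n/q$ and $K'=(2n+1)K/q$. Define a matrix $B$ by
$$(Bz)_0=K'R_0-KR_{n-1},\qquad (Bz)_i=KR_i\quad(1\le i<n).$$
With the idealized $z$, the vector $Ax+Bz$ has the required signs:

- For $i\ge1$ and $t<i$, (A3) and (A4) bound its $i$-th entry above by $-nu_i$.
- For $i=0$ and $t<0$, we use $u_{n-1}\le nu_0$. The entry is at most $(6n-K'q+2nK)u_0\le-nu_0$.
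- For $i=0$ and $0\le t<n-1$, the entry is at least $Kq-6n=n$.
- In all other cases, $(Bz)_i=0$, and coordinate $i$ and both its neighbors agree with $y$. Step 1 applies.

The true $z$ changes these entries by less than $4(K+K')\Delta_{\min}$. We require this to be smaller than $\gamma_0$, which also ensures $\Delta_{\min}\le q$. For the default factors, $\gamma_0=0.1$ and $4(K+K')\le9072$, so $\Delta_{\min}\le10^{-5}$ suffices.

Finally, set
$$f(x,z)=\tfrac12x^\top Ax+x^\top Bz+\tfrac\omega2|z|^2 .$$
For large $\omega$, this form is positive definite. Also, $\partial f/\partial z_j$ has the sign of $z_j$ along the intended trajectory, because $x$ is bounded and $z_j$ stays away from zero.

The algorithm therefore follows the intended trajectory. All partial derivatives are bounded away from zero, so (P1) gives an open set of starting points. The number of variables is $2n+\ell$. ∎

**Proof of part (2) of Proposition 2:**

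Put $D=\Delta_{\max}$ and $n=k+2$. Let $s(t)=1$ for $0\le t<n$ and $s(t+n)=-s(t)$. Give coordinate $i\in\{0,\dots,n-1\}$ the signs $s(t-i)$, and call the resulting sign vector $\sigma_t$.

Each complete block of equal signs takes a step size $\Delta$ to at least $\min(D,\Lambda\Delta)$. Hence, from any start, the step sizes and stored signs become periodic, and every block ends with a move of length $D$.

*Step 1: A cycle.* Put $\varphi(t)=-(t\bmod n)$. For iRprop⁺, declare that the objective increases exactly when $\varphi$ does, that is, at multiples of $n$. In the periodic regime, the moves change sign after $n$ iterations. They therefore define a cycle $y$ with $y(t+n)=-y(t)$.

At each time $t$, exactly one coordinate $i$ flips. By (P3), the function $u\mapsto s(t-i)y_i(u)$ is maximal at $u=t$. Modulo $2n$, the only other possible maximizer is $u=t+1$. Moreover, $\langle\sigma_t,y(t+1)-y(t)\rangle<0$.

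For small $\eta>0$, the vector $g_t=s(t-i)e_i+\eta\sigma_t$ therefore has signs $\sigma_t$ and satisfies
$$\langle g_t,y(u)-y(t)\rangle<0\qquad(u\not\equiv t \bmod 2n).$$
Consider the $2n$ affine functions
$$a_t(x)=\delta\varphi(t)+\langle g_t,x-y(t)\rangle .$$
For small $\delta>0$, the function $a_t$ is strictly larger than all the others at $y(t)$.

*Step 2: Reaching the cycle.* Add a coordinate $z$, and write $w=(x,z)$. During the times $0\le t<T$, prescribe the signs $(\sigma_t,+)$ and a strictly decreasing objective.

Choose $T\equiv1\pmod n$ so large that the step sizes and stored signs of $x$ agree with those of the cycle at time $T$. Choose $w(0)$ so that $w(T)=(y(T),2D)$. Then $z(0)>\dots>z(T-1)>2D$.

Let $Y$ be the set of points of the cycle, and put
$$W_t=\{w(u):t<u<T\}\cup\big(Y\times[-2D,2D]\big).$$
On this compact set, the last coordinate is smaller than $z(t)$. For a sufficiently small $\eta'>0$, the vector $v_t=(\eta'\sigma_t,1)$ thus satisfies $\langle v_t,w-w(t)\rangle<0$ on $W_t$.

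For $t=T-1,\dots,0$ in turn, define
$$b_t(w)=c_t+K_t\langle v_t,w-w(t)\rangle .$$
First choose $c_t$ above the values, on $W_t\cup\{w(t)\}$, of all affine functions defined so far. Then choose $K_t>0$ so large that $b_t$ lies below all of them on $W_t$.

*Step 3: The objective.* Let $G$ be the maximum of all the $a_t$ and $b_t$, convolved with a smooth even probability kernel of sufficiently small support. Then $G$ is convex and smooth, with bounded Hessian. It equals $b_t$ near $w(t)$ for $t<T$, and it equals $a_t$ near $\{y(t)\}\times[-2D,2D]$.

Set $f=G+\nu|w|^2$. For small $\nu>0$, all prescribed signs and comparisons hold strictly on these sets. This includes the decrease at time $T$.

From time $T$ on, $\partial_zf=2\nu z$. By (P3), $|z(t+1)|\le\max(|z(t)|,D)$, so $z$ remains in $[-2D,2D]$, while $x$ follows the cycle. A small translation of the starting point preserves all the strict inequalities and keeps $z$ in a slightly larger interval. ∎

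# Appendix B

**Proof of Proposition 3:**

Take $x^*=0$ and put $\tau=x-2\nabla f(x)/(L+\mu)$. The standard contraction estimate for a gradient step gives
$$|\tau|\le\theta|x|,\qquad\theta=\frac{L-\mu}{L+\mu}.$$
Coordinate $i$ sees the sign of $x_i-\tau_i$.

*Step 1: A scalar problem.* Consider one coordinate in state $(x,\Delta,m)$. Call a sign $s=\pm1$ *admissible* if $sx\ge-q\delta\Delta$, where $\delta>0$ is chosen below. Let $V(x,\Delta,m)$ be the supremum of $\sum_{t\ge0}x(t)^2$ over all admissible sign sequences and, for iRprop⁺, all backtracking decisions. We claim that
$$V(x,\Delta,m)=\frac{x^2}{\log p}\log\Big(1+\frac{|x|}\Delta\Big)+O(x^2+\Delta^2), \tag{B1}$$
with constants depending only on $p$ and $q$.

The motion consists of *runs*: moves in one direction with lengths $b,pb,p^2b,\dots$. Consecutive runs are separated by at most one pause or backtracking move. The step size held just before a move of length $b'$ in a run is at most $b'/q$.

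Suppose that a run starts at $y$ and contains a move of length $b'$. The earlier moves of the run have total length $(b'-b)/(p-1)$. Admissibility therefore gives
$$\big(1-\delta(p-1)\big)b'\le b+(p-1)|y|. \tag{B2}$$
In particular, for small $\delta$, every run ends.

If the last move has length $b'$, admissibility of this move and of the following flip shows that both its endpoints have modulus at most $(1+\delta)b'$. The next run starts at one of these endpoints, with a move of length $qb'$. By (B2), all its moves have length at most $\rho b'$, where
$$\rho=\frac{q+(p-1)(1+\delta)}{1-\delta(p-1)} .$$
Since $p+q<2$, we can fix $\delta$ so that $\rho<1$. All subsequent runs then contain boundedly many moves and shrink geometrically. Their total contribution, including the intervening flips, is $O(b'^2)$.

The first run starts within one iteration, at $y=x+O(\Delta)$, with $b\in[q\Delta,p\Delta]$. By (B2) and the endpoint bound, its last move $b'=p^Jb$ is comparable to $|x|+\Delta$. Hence
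$$J=\frac{\log(1+|x|/\Delta)}{\log p}+O(1).$$
Its positions are $y+O(p^jb)$ for $0\le j\le J$, so the sum of their squares is $Jy^2+O(x^2+\Delta^2)$. Since $\Delta\log(1+|x|/\Delta)\le|x|$, this equals the right-hand side of (B1). The claim follows.

*Step 2: A dissipation inequality.* Let $V_i(t)$ be the value of $V$ at the state of coordinate $i$ at time $t$. If the sign it sees is admissible, the definition of $V$ gives
$$V_i(t+1)\le V_i(t)-x_i(t)^2 .$$

Otherwise, $|\tau_i|\ge|x_i|>q\delta\Delta_i$. Any update changes $x_i$ by at most $p\Delta_i$ and multiplies $\Delta_i$ by a factor in $[q,p]$. By (B1), it changes $V_i$ by $O(x_i^2+\Delta_i^2)=O(\tau_i^2)$.

In both cases,
$$V_i(t+1)\le V_i(t)-x_i(t)^2+C\tau_i(t)^2,$$
where $C$ depends only on $p$ and $q$. Summing over coordinates and times, and using $V\ge0$, we obtain
$$(1-C\theta^2)\sum_t|x(t)|^2\le\sum_iV_i(0)<\infty .$$
It remains to choose $\kappa_0$ so that $C\theta^2<1$.

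Finally, each set $\{\partial_if=0\}$ is null, since $\partial_if$ is strictly increasing in $x_i$. For given initial step sizes, all displacements $x(t)-x(0)$ lie in a fixed countable set. Hence almost every starting point gives a trajectory on which no partial derivative vanishes. ∎
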